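\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\qH{{\mathbb H}}
\newcommand\K{{\mathbb K}}
\newcommand\eS{{\sf S}}
\newcommand\g{{\mathfrak g}}
\newcommand\fk{{\mathfrak k}}
\newcommand\m{{\mathfrak m}}
\newcommand\n{{\mathfrak n}}
\newcommand\fc{{\mathfrak c}}
\newcommand\so{{\mathfrak{so}}}
\newcommand\cyc{\mathop{\mathfrak S}}
\newcommand\SO{{\rm SO}}
\newcommand\SU{{\rm SU}}
\newcommand\U{{\rm U}}
\def\Sp{{\rm Sp}}
\newcommand\Spin{{\rm Spin}}
\newcommand\End{{\rm End}}
\newcommand\ad{{\rm ad}}
\newcommand\id{{\rm id}}
\newcommand\grad{\operatorname{grad}}
\newcommand\tr{\operatorname{tr}}
\newcommand\ip[2]{\langle #1\mid #2\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\begin{document}

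\title{Homogeneous spaces with isotropy of cohomogeneity two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C30, 53C29, 57S15}
\keywords{homogeneous spaces, isotropy representation, Clifford modules}

\begin{abstract}
We give a short proof of the classification, due to Kollross and
Samiou, of the simply connected Riemannian homogeneous spaces whose
isotropy action has cohomogeneity two.
\end{abstract}

\maketitle

\section{Introduction and results}

Let $M=G/K$ be a simply connected Riemannian homogeneous space, where
$G$ is a closed connected group of isometries and $K$ is the isotropy
group of a point~$o$. Then $K$ is compact and connected. Its
{\em cohomogeneity}, the codimension of a principal orbit, is the same
on~$M$ and on $\m=T_oM$, because the exponential map is equivariant.

Cohomogeneity one characterizes the Euclidean and the rank-one
symmetric spaces, and Szab\'o~\cite{szabo} found a short direct proof
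that this condition implies symmetry. One may ask for a direct
treatment of the next case, which was settled by Kollross and
Samiou~\cite[Theorem~1.1]{ks}. We give such a proof of their theorem.

\begin{theorem}\label{main}
If $M$ is de~Rham irreducible and $K$ has cohomogeneity two, then $M$
is isometric to one of the following spaces, with an invariant metric.
\begin{enumerate}[\rm(i)]
\item A rank-two irreducible symmetric space.
\item One of the generalized Heisenberg groups
$$N(1,n),\quad N(2,n),\quad N(3;n,0),\quad N(6,1),\quad N(7;1,0).$$
\item One of the compact spaces
$$\frac{\SU(n+1)}{\SU(n)},\quad\frac{\Sp(n+1)}{\U(1)\cdot\Sp(n)},\quad
\frac{\Sp(1)\cdot\Sp(n+1)}{\Delta\Sp(1)\cdot\Sp(n)},\quad
\frac{\Spin(9)}{\Spin(7)}.$$
\item The universal cover of one of their non-compact duals
$$\frac{\SU(n,1)}{\SU(n)},\quad\frac{\Sp(n,1)}{\U(1)\cdot\Sp(n)},\quad
\frac{\Sp(1)\cdot\Sp(n,1)}{\Delta\Sp(1)\cdot\Sp(n)},\quad
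\frac{\Spin(8,1)}{\Spin(7)}.$$
\item Real hyperbolic space, with $G=K\ltimes(\R\ltimes\K^n)$. Here
$\K=\R$, $\C$ or $\qH$, and $t\in\R$ acts on $\K^n$ by $e^{t\mu}$ for
some $\mu\in\K$ with nonzero real part.
\end{enumerate}
\end{theorem}

The notation in~(ii) is that of~\cite{btv}. In~(iv) the cover matters
only for the first space. The list in~\cite{ks} has four more entries,
of the form $(G_1\ltimes\R^q)/K$ with $G_1/K=\eS^p$. Their invariant
metrics are product metrics on $\eS^p\times\R^q$, so they can be
omitted. The non-homogeneous manifolds, which are the subject of a
separate theorem in~\cite{ks}, are not considered here.

The proof in~\cite{ks} rests on several classifications. For
irreducible~$\m$ it quotes results of Wolf~\cite{wolf} and the
classification of homogeneous spaces with polar isotropy~\cite{kp},
on which the later work~\cite{ddk} on semisimple groups is also based.
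For reducible~$\m$ it extracts the possible representations from the
list of transitive groups on spheres. It then finds the Lie brackets
for each of them, using the classification of symmetric spaces.

We use none of these results. For reducible~$\m$, one argument shows
that $M$ is either hyperbolic or determined, up to scaling of the two
summands, by a Clifford module and the sign of a real number~$\kappa$.
Thus each module belongs to at most three spaces, and these are
identified by counting. For irreducible~$\m$ we show that parallel
transport preserves the $K$-orbits and apply the Berger--Simons
theorem.

The structures in the reducible case are the H-type foliations of
Baudoin, Grong, Rizzi and Vega-Molino~\cite{bgrv}, see also~\cite{ms}.
The connection~$D$ below, the identity $(D_ZJ)_Z=0$ and, up to
normalization, the constant~$\kappa$ occur in~\cite{bgrv}. There
$\kappa$ arises from a parallelism hypothesis, whereas we derive it
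from the isotropy action. Our parity argument on the sphere is in the
spirit of~\cite{szabo}. The eigenvalue argument for hyperbolic space
is adapted from~\cite{ks}. The outcome of Lemma~\ref{modules} is known,
cf.~\cite{riehm,ks}, and proving symmetry through non-transitive
holonomy is familiar from rank rigidity, see e.g.~\cite{eo}.

Section~\ref{splitting} separates off products and hyperbolic space.
Section~\ref{structure} contains the rigidity theorem for the remaining
spaces with reducible isotropy. In Section~\ref{classification} we
treat irreducible isotropy, find the Clifford modules and identify the
spaces.

\section{A splitting criterion}\label{splitting}

We identify $K$-invariant tensors on~$\m$ with $G$-invariant tensor
fields. The Levi-Civita connection is~$\nabla$, and $\eS(U)$ is the
unit sphere of a Euclidean space~$U$.

\begin{lemma}\label{spheres}
Let a group act orthogonally on $U$ and $U'$, and transitively on
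$\eS(U)\times\eS(U')$. Let $B\colon U\to\End(U')$ be linear and
equivariant. Then each $B_u$ is skew-symmetric and $B_u^2=-c|u|^2\id$
for a constant $c\ge0$. If $\dim U\ge\dim U'$, then $B=0$.
\end{lemma}

\begin{proof}
The functions $\ip{B_ux}{x}$ and $|B_ux|^2$ are constant on
$\eS(U)\times\eS(U')$. The first is odd in~$u$, hence zero. If the
second is not zero, then $u\mapsto B_ux$ embeds $U$ in~$x^\perp$.
\end{proof}

In the rest of this section $\m$ is reducible of cohomogeneity two; we
do not assume that $M$ is de~Rham irreducible. If $\dim M=2$, then $K$
is trivial and $M=G$ is the flat plane or the group $\R\ltimes\R$ of
Theorem~\ref{main}(v). Otherwise there is an invariant orthogonal
splitting
$$\m=V\oplus H,\qquad 1\le p=\dim V\le q=\dim H,\qquad q\ge2.$$
A generic orbit lies in a product of two spheres and, having the same
dimension, is a component of it. So $K$ is transitive on
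$\eS(V)\times\eS(H)$ if $p\ge2$. If $p=1$, it is trivial on~$V$ and
transitive on~$\eS(H)$. In both cases
\begin{equation}\label{trans}
\text{the stabilizer $K_Z$ of each $Z\in V$ is transitive on $\eS(H)$.}
\end{equation}
In particular, a $K_Z$-invariant symmetric endomorphism of~$H$ is a
scalar. When $V$ and $H$ are in use, the letters $X,Y,Y'$ denote vectors
in~$H$, the letters $Z,W$ denote vectors in~$V$, and $E,F,F'$ are
arbitrary.

A {\em Clifford structure} on a Riemannian manifold is an orthogonal
splitting $V\oplus H$ of its tangent bundle together with a bundle map
$J\colon V\to\so(H)$ such that $J_Z^2=-|Z|^2\id$. For an orthonormal
basis $Z_1,\dots,Z_p$ of~$V$, the $J_i=J_{Z_i}$ are anticommuting
complex structures, so $H$ is a module over the Clifford
algebra~${\rm C}\ell_p$. For $\kappa\in\R$ we define a skew-symmetric
tensor $T_\kappa$ by
\begin{gather*}
T_\kappa(X,Y)=\sum_i\ip{J_iX}{Y}Z_i,\\
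T_\kappa(Z,X)=\kappa J_ZX,\qquad T_\kappa(Z,W)=0.
\end{gather*}

\begin{proposition}\label{cases}
One of the following holds.
\begin{enumerate}[\rm(a)]
\item $V$ and $H$ are parallel, so that $M$ is a Riemannian product.
\item $H$ is integrable and $M$ is as in Theorem~\ref{main}{\rm(v)}.
\item After multiplying the metric by a constant, there are an
invariant Clifford structure $(V,H,J)$ and an invariant metric
connection~$D$ which preserves $V$ and~$H$ and has torsion~$T_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the invariant tensors $A_ZX=(\nabla_XZ)^H$ and
$A'_XZ=(\nabla_ZX)^V$. We claim that, unless (b) holds,
\begin{equation}\label{claim}
A'=0,\qquad A_Z\in\so(H),\qquad A_Z^2=-c|Z|^2\id
\end{equation}
for some $c\ge0$. For $p\ge2$ this is Lemma~\ref{spheres}.

Let $p=1$. Then $A'$ is an invariant linear form on~$H$, hence zero.
Let $Z$ be an invariant unit field spanning~$V$, and let $\zeta\in\g$
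be a $K$-fixed element with the same value at~$o$. The map $\ad_\zeta$
vanishes on $\g_1=\fk\oplus\R\zeta$. On $\g/\g_1\cong H$ it induces an
element $\mu$ of the division algebra $\K=\End_K(H)$, whose symmetric
part is the scalar $\lambda=\operatorname{Re}\mu$. The flow of~$Z$ is
$gK\mapsto g\exp(t\zeta)K$. Followed by the isometry $\exp(-t\zeta)$,
it fixes~$o$ and has differential $\id_V\oplus e^{-t\mu}$ there. So if
$\lambda=0$, then $Z$ is a Killing field, $A_Z$ is skew-symmetric, and
$A_Z^2$ is a scalar by~\eqref{trans}.

If $\lambda\neq0$, then $\n=[\zeta,\g]$ is a $\g_1$-invariant
complement of~$\g_1$, and it corresponds to $H\cong\K^n$. The
eigenvalues of the derivation $\ad_\zeta$ on~$\n$ have real
part~$\lambda$, and none on~$\g$ has real part~$2\lambda$. Hence
$[\n,\n]=0$, and $\R\zeta\oplus\n$ is an ideal complementary to~$\fk$.
Its simply connected group $\R\ltimes\K^n$ has open orbits and discrete
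stabilizers on~$M$. As $M$ is simply connected, it acts simply
transitively. The metric is then $dt^2+e^{-2\lambda t}|dx|^2$, of
constant curvature $-\lambda^2$, and (b) holds. This proves the claim.

If $c=0$ in~\eqref{claim}, we have~(a). Otherwise we scale the metric
so that $J=2A$ is a Clifford structure and put
$$D_EF=(\nabla_EF^V)^V+(\nabla_EF^H)^H-A_{E^V}F^H.$$
This connection is metric and preserves $V$ and~$H$. The tensor
$D-\nabla$ takes the value $\frac12T_0(X,Y)$ on $(X,Y)$, the value
$-A_ZX$ on both $(X,Z)$ and $(Z,X)$, and zero on $(Z,W)$. So the
torsion of~$D$ is~$T_0$.
\end{proof}

\section{Clifford structures and rigidity of homogeneous spaces}
\label{structure}

We call a metric connection with curvature~$R$ {\em $\kappa$-adapted}
to a Clifford structure if
\begin{enumerate}[(1)]
\item $V$, $H$ and $J$ are parallel and the torsion is $T_\kappa$;
\item for unit vectors $Z$ and $X$, the number
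$\ip{R(X,J_ZX)X}{J_ZX}$ does not depend on~$X$, and it is zero if $p=1$.
\end{enumerate}
For example, each Clifford module defines a {\em generalized Heisenberg
group}, the simply connected Lie group with metric Lie algebra
$V\oplus H$ and bracket $-T_0$. The flat connection which makes the
left invariant fields parallel is $0$-adapted.

Our main tool is the first Bianchi identity for a connection~$D$ with
torsion~$T$, in which $\cyc$ denotes the cyclic sum:
\begin{equation}\label{bianchi}
\cyc R(E,F)F'=\cyc\bigl(T(T(E,F),F')+(D_ET)(F,F')\bigr).
\end{equation}

\begin{theorem}\label{existence}
In case {\rm(c)} of Proposition~\ref{cases}, the space $M$ has a
$\kappa$-adapted connection for some $\kappa\in\R$.
\end{theorem}

\begin{proof}
We compute $DJ$. Apply \eqref{bianchi} to~$D$; the terms quadratic
in~$T_0$ vanish. Taking the scalar product with~$Z$, first for the
triple $X,Y,Y'$ and then for the triple $X,Y,Z$, we get
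\begin{equation}\label{DJ}
\cyc\ip{(D_XJ)_ZY}{Y'}=0,\qquad (D_ZJ)_Z=0.
\end{equation}

For fixed~$Z$, the map $f(X)=(D_XJ)_ZX$ is a tangent vector field on
$\eS(H)$, of constant length by~\eqref{trans}. Suppose it is not zero.
Then $f/|f|$ is a self-map of the sphere homotopic to the identity.
But $f(-X)=f(X)$, so its degree is even, a contradiction. Thus $f=0$
and the form $\ip{(D_XJ)_ZY}{Y'}$ is alternating in $X,Y,Y'$. Now
\eqref{DJ} gives $D_XJ=0$.

Next we show that for each $Z$ there is $\xi_Z\in\so(H)$ with
\begin{equation}\label{xi}
(D_ZJ)_W=[\xi_Z,J_W]\quad\text{for all }W\in V.
\end{equation}
Let $\Gamma\subset{\rm C}\ell_p$ be the finite group generated by
$Z_1,\dots,Z_p$. Parallel transport along a curve with initial
velocity~$Z$ turns $J$ into a family $\rho_t$ of orthogonal
representations of~$\Gamma$ on~$H$. At $t=0$, the skew-symmetric maps
$b(\gamma)=\dot\rho(\gamma)\rho(\gamma)^{-1}$ satisfy
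$b(\gamma\delta)=b(\gamma)+\rho(\gamma)b(\delta)\rho(\gamma)^{-1}$.
Averaging over $\delta$ gives $\dot\rho(\gamma)=[\xi_Z,\rho(\gamma)]$,
where $\xi_Z$ is the mean of~$b$. This is~\eqref{xi}.

Let $\fc\subset\so(H)$ be the centralizer of $J_1,\dots,J_p$. Exactly
one solution $\xi_Z$ of~\eqref{xi} is orthogonal to~$\fc$, and it
depends $K$-equivariantly on~$Z$. By~\eqref{DJ} it commutes with~$J_Z$.
So $\xi_ZJ_Z$ is symmetric, and hence a scalar by~\eqref{trans}.
Therefore $\xi_Z=-\kappa J_Z$. The number $\kappa$ does not depend
on~$Z$, since $K$ is transitive on the lines in~$V$. It follows that
the invariant metric connection
$$D^\kappa_EF=D_EF+\kappa J_{E^V}F^H$$
satisfies~(1). The number in~(2) is independent of~$X$
by~\eqref{trans}.

If $p=1$, then $DJ=0$ and (1) holds for every~$\kappa$. The curvatures
of $D^\kappa$ and $D$ on $(X,Y)$ differ by $\kappa\ip{J_1X}{Y}J_1$, so
we can choose $\kappa$ to make the number in~(2) zero.
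\end{proof}

\begin{theorem}\label{rigidity}
Let $M$ and $M'$ be complete simply connected Riemannian manifolds with
Clifford structures and $\kappa$-adapted connections, for the
same~$\kappa$. Then every linear isometry $\phi\colon T_oM\to T_{o'}M'$
which respects the Clifford structures extends to an isometry $M\to M'$
which respects them.
\end{theorem}

\begin{proof}
We show that $S=R-\phi^*R'$ vanishes. The torsions are parallel and
correspond under~$\phi$, so \eqref{bianchi} gives $\cyc S(E,F)F'=0$.
Thus $S$ has all the symmetries of a Riemannian curvature tensor.
By~(1), its values preserve $V$ and~$H$ and satisfy
\begin{equation}\label{derivation}
[S(E,F),J_Z]=J_{S(E,F)Z}\quad\text{on }H.
\end{equation}
Symmetry in pairs gives $S(Z,X)=0$, and then the cyclic identity gives
$S(Z,W)X=0$ and $S(X,Y)Z=0$. By~\eqref{derivation}, $S(Z,W)=0$ and
$S(X,Y)$ commutes with every~$J_i$.

Hence $S$ is a K\"ahler curvature tensor on $(H,J_1)$. By~(2) its
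holomorphic sectional curvature is constant, so it is a multiple of the
curvature tensor of complex projective space \cite[IX.7]{kn}. If $p=1$,
the multiple is zero by~(2). If $p\ge2$, it is zero as well: the values
of the latter tensor span ${\mathfrak u}(H,J_1)$, and the element $J_1$
of this algebra does not commute with~$J_2$. So $S=0$.

The same argument applies when $M'=M$ and $\phi$ is a parallel
transport. Hence $R$ is parallel, and likewise~$R'$. Both connections
are complete, as their geodesics have constant speed. For complete
connections with parallel torsion and curvature on simply connected
manifolds, a linear isomorphism preserving these two tensors extends to
an affine diffeomorphism \cite[Theorem~VI.7.8]{kn}. The extension
of~$\phi$ preserves the metric, $V$, $H$ and~$J$, because they are
parallel.
\end{proof}

Only the sign of $\kappa$ matters. Indeed, for $t>0$ multiply the
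metric by $t^2$ on~$V$ and by $t$ on~$H$. Then $tJ$ is a Clifford
structure with an isomorphic module, and a $\kappa$-adapted connection
becomes $(\kappa/t)$-adapted. We call this {\em rescaling}.

\section{The classification}\label{classification}

\subsection{Irreducible isotropy representation}

\begin{lemma}\label{planes}
Let $\m$ be irreducible of cohomogeneity two and let
$\beta\colon\Lambda^2\m\to\m$ be linear and $K$-equivariant. If $\nu$
is the normal plane of a principal orbit at a point~$x$, then
$\beta(\Lambda^2\nu)=0$.
\end{lemma}

\begin{proof}
Let $U$ be the fixed space of $L=K_x$ and let $\bar K=N_K(L)/L$. We use
the standard reduction of the principal isotropy group: the inclusion
$U\subseteq\m$ induces an isometry $U/\bar K\to\m/K$, see \cite{lr} and
\cite[1.1]{gl}. For unit vectors $u,u'\in\m$, the function
$k\mapsto\ip{ku}{u'}$ on~$K$ is nonzero with mean zero, so their orbits
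have distance less than~$\sqrt2$. Hence $\bar K$ acts irreducibly
on~$U$.

Let $Q$ be the identity component of~$\bar K$. Then $Q_x$ is trivial,
$\dim U=\dim Q+2$, and $\nu\subseteq U$ is the normal plane of the
orbit~$Qx$. Also $\beta(\Lambda^2U)\subseteq U$. If $Q$ is trivial,
then $\beta(\Lambda^2U)$ is a $\bar K$-invariant subspace of dimension
at most one in the plane~$U$, hence zero.

Suppose $Q$ is nontrivial and acts reducibly. Since $Q$ is normal
in~$\bar K$, its irreducible summands in~$U$ have equal dimension, which
is at least two. The cohomogeneity is two, so $U=U_1\oplus U_2$, the
group $Q$ is transitive on $\eS(U_1)\times\eS(U_2)$, and $\nu$ is
spanned by the two components of~$x$. By Lemma~\ref{spheres}, both
components of $\beta$ vanish on $U_1\times U_2$.

Finally let $Q$ act irreducibly. It suffices to find a central
involution in~$Q$, for it acts as $-\id$ and forces
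$\beta(\Lambda^2U)=0$. The action on $\eS(U)$ has cohomogeneity one and
trivial principal isotropy. So the stabilizer $Q_u$ of any unit vector
acts freely on the unit sphere of its slice. In every representation of
a torus, some subtorus of codimension at most one fixes a unit vector.
Applying this to the slice and then to~$U$, we see that each $Q_u$ has
rank at most one and that $Q$ has rank at most two.

If there is no central involution, the centre of~$Q$ is finite of odd
order. As the rank is at most two, $Q=\SU(3)$ or the centre is trivial.
In the first case the centre makes $U$ an irreducible complex
$\SU(3)$-module of complex dimension five, and there is none. In the
second case zero is a weight of~$U$, so a maximal torus lies in
some~$Q_u$. Then $Q=\SO(3)$ and $U=\R^5$ is the space of traceless
symmetric matrices. This has no free orbit, a contradiction.
\end{proof}

\begin{proposition}\label{irreducible}
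Under the hypotheses of Theorem~\ref{main}, if $\m$ is irreducible,
then $M$ is symmetric of rank two.
\end{proposition}

\begin{proof}
Let $\nabla^c$ be the canonical connection of a reductive
decomposition of~$\g$. All invariant tensor fields are parallel for it.
So $\Lambda=\nabla-\nabla^c$ is an invariant tensor with
$\Lambda_z\in\so(\m)$. Define $\beta$ by
$\ip{\beta(x\wedge y)}{z}=\ip{\Lambda_zx}{y}$. Let $f$ be a
$K$-invariant homogeneous polynomial on~$\m$, viewed as a symmetric
tensor field. Then
$$(\nabla_zf)(x)=-\ip{\Lambda_zx}{\grad f(x)}
=-\ip{\beta(x\wedge\grad f(x))}{z}.$$
Both $x$ and $\grad f(x)$ are normal to the orbit~$Kx$. By
Lemma~\ref{planes} and the density of principal orbits, $\nabla f=0$.
Invariant polynomials separate orbits, so each holonomy orbit lies in a
$K$-orbit.

The Berger--Simons theorem~\cite{simons,olmos} says that a Riemannian
manifold whose restricted holonomy group is irreducible and not
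transitive on the unit sphere is locally symmetric of rank at least
two. So $M$ is symmetric of rank at least two. The rank is the
cohomogeneity of the full isotropy group, which contains~$K$. Hence it
equals two.
\end{proof}

\subsection{The Clifford modules}

It remains to treat case~(c) of Proposition~\ref{cases}. From now on
$M$ is such a space, with the $\kappa$-adapted connection of
Theorem~\ref{existence}.

\begin{lemma}\label{modules}
The pair $(p,q)$ is one of $(1,2n)$, $(2,4n)$, $(3,4n)$, $(6,8)$,
$(7,8)$, and it determines $(V,H,J)$ up to isometry. The corresponding
generalized Heisenberg groups are those of Theorem~\ref{main}{\rm(ii)}.
\end{lemma}

\begin{proof}
The product $J_1\cdots J_r$ is symmetric for $r\equiv0,3\pmod4$. For
$r=p$ and $r=p-1$ it is $K_{Z_p}$-invariant, since $K$ preserves the
orientation of~$V$. For even $r>0$ it anticommutes with~$J_1$ and is not
a scalar. So \eqref{trans} shows that $p=1$ or $p\equiv2,3\pmod4$, and
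that $J_1J_2J_3=\pm\id$ if $p=3$.

Let $p\ge6$. Some unit vector generates an irreducible Clifford
submodule of~$H$, and so by~\eqref{trans} all do. The involution
$J_1J_2J_3J_4$ anticommutes with~$J_1$, so it has both eigenvalues
$\pm1$ on each nonzero submodule. If $H=H_1\oplus H_2$ were reducible,
the sum of a $(+1)$-eigenvector in~$H_1$ and a $(-1)$-eigenvector
in~$H_2$ would generate a reducible submodule. Thus $H$ is irreducible,
and $\dim\fc\le3$ by Schur's Lemma. The kernel of
$\fk_{Z_p}\to\so(p-1)$ embeds in~$\fc$, so
$$q-1\le\dim K_{Z_p}\le\tbinom{p-1}{2}+3.$$
The irreducible ${\rm C}\ell_p$-modules have dimension $2$ for $p=1$,
$4$ for $p=2,3$ and $8$ for $p=6,7$, and the dimension is multiplied
by~$16$ when $p$ grows by~$8$ \cite[I.5]{lm}. Hence the inequality
excludes $p\ge10$.

For $p=1,2,6$ there is only one irreducible module. For $p=3,7$ there
are two; they are distinguished by the sign of $J_1\cdots J_p$ and
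interchanged by $Z\mapsto-Z$. So $H$ is isotypic in all cases, and the
lemma follows.
\end{proof}

\begin{lemma}\label{six}
If $p=6$, then $\kappa=0$.
\end{lemma}

\begin{proof}
For $i\ne j$, the identity \eqref{bianchi} for $X,Y,Z_i$ gives
$$\ip{R(X,Y)Z_i}{Z_j}=-2\kappa\ip{J_iJ_jX}{Y}.$$
Since ${\rm C}\ell_6\cong\End(\R^8)$, we have $\fc=0$. So the relations
$[R(X,Y),J_i]=J_{R(X,Y)Z_i}$ determine $R(X,Y)$ on~$H$. Using
$[J_iJ_j,J_i]=2J_j$, we find
$$R(X,Y)|_H=-\kappa\sum_{i<j}\ip{J_iJ_jX}{Y}J_iJ_j.$$
Now \eqref{bianchi} for $X,Y,Y'$ reads
$$\kappa\sum_P\cyc\ip{PX}{Y}PY'=0,$$
where $P$ runs over the six $J_i$ and the fifteen $J_iJ_j$ with $i<j$.
The product $I=J_1\cdots J_6$ is skew-symmetric and anticommutes with
each~$J_i$. Putting $Y=IX$ and summing over $X$ in an orthonormal basis,
we obtain
$$\kappa\sum_P\bigl(2PIP-\tr(IP)P\bigr)=0.$$
Each $IP$ anticommutes with some~$J_k$ and so has trace zero. Also
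$PIP=I$ for $P=J_i$, and $PIP=-I$ for $P=J_iJ_j$. Hence
$2(6-15)\kappa I=0$.
\end{proof}

\subsection{Identification of the spaces}

Let $M_0$ be the generalized Heisenberg group with the same $(p,q)$
as~$M$. If $p=6$, then $M$ is isometric to~$M_0$ by Lemma~\ref{six} and
Theorem~\ref{rigidity}.

For the other pairs $(p,q)$, consider the Hopf and twistor fibrations
$M_+\to B_+$ of Table~\ref{models}. Their duals $M_-\to B_-$ are
obtained by replacing $\U(n+1)$, $\Sp(n+1)$, $\Spin(9)$ with $\U(n,1)$,
$\Sp(n,1)$, $\Spin(8,1)$, and passing to the universal cover if $p=1$.
These $M_\pm$ are the spaces in (iii) and~(iv) of Theorem~\ref{main};
in the first row we have only enlarged the group.

\begin{table}[ht]
\small\renewcommand\arraystretch{1.25}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$p$&$q$&$M_+$&$B_+$&$B_-$&Subgroup of $K_Z$\\ \hline\hline
$1$&$2n$&$\U(n+1)/\U(n)$&$\C{\sf P}^n$&$\C{\sf H}^n$&$\U(n)$\\ \hline
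$2$&$4n$&$\Sp(n+1)/\U(1)\Sp(n)$&$\qH{\sf P}^n$&$\qH{\sf H}^n$
&$\Sp(n)$\\ \hline
$3$&$4n$&$\Sp(1)\Sp(n+1)/\Delta\Sp(1)\Sp(n)$&$\qH{\sf P}^n$
&$\qH{\sf H}^n$&$\Sp(n)$\\ \hline
$7$&$8$&$\Spin(9)/\Spin(7)$&$\eS^8$&$\R{\sf H}^8$
&$\Spin(6)=\SU(4)$\\ \hline
\end{tabular}\vspace{1em}
\caption{The model fibrations}\label{models}
\end{table}

Let $V$ and $H$ be the vertical and horizontal distributions
of~$M_\pm$. The isotropy group acts on~$V$ as $\SO(p)$. The group in the
last column fixes a unit vector of~$V$ and acts on~$H$ by its standard
representation, which is transitive on~$\eS(H)$. So the cohomogeneity
is two. At the base point, $H$ is the summand $\mathfrak p$ in the
Cartan decomposition of~$B_\pm$. The simple algebra
$\mathfrak p+[\mathfrak p,\mathfrak p]$ is transitive on~$M_\pm$, so
$H$ is not integrable. Hence $M_\pm$ fall under case~(c) of
Proposition~\ref{cases}. By Theorem~\ref{existence} they have
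$\kappa_\pm$-adapted connections, and by Lemma~\ref{modules} they have
the same Clifford module as~$M$.

The leaves of $V$ in $M_+$, $M_0$, $M_-$ are the fibres of Riemannian
submersions onto $B_+$, $\R^q$, $B_-$. These bases have positive, zero
and negative curvature. So even after rescaling there is no isometry
preserving~$V$ between two of the three spaces. By
Theorem~\ref{rigidity}, the numbers $\kappa_+$, $0$, $\kappa_-$
therefore represent all three signs.

One of them has the sign of~$\kappa$, and after rescaling that model it
equals~$\kappa$. By Theorem~\ref{rigidity}, $M$ is isometric to this
model. Rescaling preserves the invariance of the metric, and so does
undoing the normalization in Proposition~\ref{cases}(c). Thus $M$ is as
in (ii), (iii) or~(iv). Together with Propositions~\ref{cases}
and~\ref{irreducible}, this proves Theorem~\ref{main}.\qed

\end{document}
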